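\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Rr}{\mathrel{\mathcal R}}
\newcommand{\Ll}{\mathrel{\mathcal L}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\sym}[1]{\langle #1\rangle}

\title[Free idempotent generated semigroups over rings]{Subgroups of free idempotent generated semigroups over rings are governed by $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The idempotents of a semigroup $S$ form a partial algebra $E=E(S)$, called its biordered set. By work of Nambooripad \cite{Namb} and Easdown \cite{Eas}, there is a free semigroup $IG(E)$ among the idempotent generated semigroups with this biordered set. For $e\in E$, the natural map $IG(E)\to S$ restricts to a homomorphism
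\[
\phi:H_e\longrightarrow G_e
\]
from the maximal subgroup of $IG(E)$ at $e$ to that of $S$. Its kernel records the relations between products of idempotents that the biordered set does not force. Multiplicative semigroups of rings have been basic examples in this subject since Erdos \cite{Erdos} wrote every singular matrix over a field as a product of idempotents.

The groups $H_e$ were once expected to be free. Brittenham, Margolis and Meakin \cite{BMM} realized them as fundamental groups of $2$-complexes and found an example with $H_e\cong\Z\times\Z$. Gray and Ru\v skuc \cite{GR} then showed that every group occurs. The problem became that of computing $H_e$ for naturally occurring semigroups. This has been done for transformation monoids \cite{GR2}, endomorphism monoids of free $G$-acts \cite{DGY} and partition monoids \cite{EGMR}. For an idempotent of rank $r$ in the $n\times n$ matrices over a division ring, $\phi$ was shown to be an isomorphism for $r=1$, $n\ge3$ in \cite{BMM2}, and for $r<n/3$ by Dolinka and Gray \cite{DG}. The higher ranks are listed as open in \cite{EGMR}. We know of no published computation for more general rings.

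In this paper we study the problem for arbitrary rings, and find that its answer is given by unstable $K$-theory. Let $A$ be any commutative ring, let $n=r+k$ with $r\ge 1$ and $k\ge3$, and let $e=\mathrm{diag}(I_r,0)\in M_n(A)$. We prove that $H_e$ is the group of elements of the Steinberg group $\St_n(A)$ with block diagonal matrix, modulo the image of $\St_k(A)$. In particular there is an exact sequence
\[
K_2(k,A)\to K_2(n,A)\to H_e\to GL_r(A)\times K_1(k,A)\to K_1(n,A).
\]
Thus injectivity of $\phi$ is \emph{equivalent} to injective stability for $K_1$ together with surjective stability for $K_2$. A version of the sequence holds over every ring when $r,k\ge2$ (Theorem \ref{Kthm}).

Two further theorems concern an idempotent $e$ of a ring $R$ that need not be a matrix ring. Put $f=1-e$ and $B=fRf$. Under a stable rank condition on $B$ alone we obtain the closed formula
\[
H_e\cong(1+eRf\otimes_B fRe)^\times
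\]
(Theorem \ref{stable}). It applies to every finite ring and finite dimensional algebra in which $B$ has no division ring as a quotient. For matrices over any ring $A$ it gives $H_e\cong GL_r(A)$ whenever $n-r$ exceeds the stable rank of $A$. The theorems of \cite{BMM2,DG} are special cases with stable rank one.

Finally, if $R$ is a Banach algebra and $f$ is a sum of two orthogonal full idempotents, we obtain an exact sequence
\[
\pi_1(B^\times)\to\pi_1(R^\times)\to H_e\to G_e\times\pi_0(B^\times)\to\pi_0(R^\times)
\]
(Theorem \ref{banach}), although the definition of $IG(E)$ makes no use of the topology. As a consequence, every homotopy group $\pi_m(S^k)$ with $m,k\ge 2$ is the kernel of $\phi$ at a rank one idempotent in a matrix ring. These examples also show that the stable rank bound is sharp.

\section{Preliminaries on biordered sets and rings}

A product $gh$ of idempotents is \emph{basic} if $\{gh,hg\}\cap\{g,h\}\ne\emptyset$. The semigroup $IG(E)$ has generating set $E$ and a relation $g\cdot h=gh$ for each basic product. Green's relations on $E$ are given by $g\Rr h$ if $gh=h$, $hg=g$, and $g\Ll h$ if $gh=g$, $hg=h$.

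An \emph{$E$-square} is an array $\left[\begin{smallmatrix}g&g'\\h&h'\end{smallmatrix}\right]$ of idempotents with $\mathcal R$-related entries in each row and $\mathcal L$-related entries in each column. It is \emph{singular} if, possibly after interchanging its rows or its columns, some $t\in E$ satisfies one of
\begin{align}
&tg=g,\quad th=h,\quad gt=g',\quad ht=h';\label{lr}\\
&gt=g,\quad g't=g',\quad tg=h,\quad tg'=h'.\label{tb}
\end{align}
The \emph{Graham--Houghton complex} $GH(E)$ has a vertex for each $\mathcal R$-class and each $\mathcal L$-class of $E$. Each idempotent is an edge joining its two classes, and each singular square bounds a $2$-cell. Degenerate squares do not affect the fundamental group. We use the midpoint of the edge $e$ as base point.

\begin{Thm}[\cite{BMM,GR}]\label{GH}
For any semigroup and any idempotent $e$, we have $\pi_1(GH(E),e)\cong H_e$. The loop through successive edges $e=e_0,e_1,\dots,e_m=e$ corresponds to the product $e_0e_1\cdots e_m$.
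\end{Thm}

The regular case is in \cite{BMM}. The general case is \cite[Theorem 5]{GR}, where the fundamental group is written as a presentation relative to a spanning tree.

Rings have an identity unless we say otherwise. For a ring $R$ and an idempotent $e$ we keep the notation
\[
f=1-e,\qquad P=eRf,\qquad Q=fRe,\qquad B=fRf,\qquad G_e=(eRe)^\times.
\]
When $a\in G_e$ and $b\in B^\times$ are regarded as units of $R$, they mean $a+f$ and $e+b$. Thus $L=G_e\times B^\times$ is the centralizer of $e$ in $R^\times$. An idempotent $c$ is \emph{full} in $R$ if $RcR=R$. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$, so that
\begin{equation}\label{comm}
[gg',h]={}^g[g',h]\,[g,h],\qquad [g,hh']=[g,h]\;{}^h[g,h'].
\end{equation}

A column over a ring $C$ is \emph{unimodular} if it has a left inverse. The \emph{stable rank} $\sr(C)$ is at most $s$ if, for each unimodular column $\binom va$ with $v\in C^s$ and $a\in C$, some column $v+ua$ with $u\in C^s$ is unimodular. Semilocal rings have stable rank $1$, and commutative noetherian rings of dimension $d$ have stable rank at most $d+1$; see \cite{Bass,Vas}.

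For $n\ge3$ the \emph{Steinberg group} $\St_n(A)$ has generators $x_{ij}(a)$, with $i\ne j$ and $a\in A$, and relations
\begin{gather*}
x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad [x_{ij}(a),x_{jm}(b)]=x_{im}(ab)\quad(i\ne m),\\
[x_{ij}(a),x_{lm}(b)]=1\quad(j\ne l,\ i\ne m).
\end{gather*}
It maps onto the group $E_n(A)$ generated by the elementary matrices, with kernel $K_2(n,A)$. We put $K_1(n,A)=GL_n(A)/E_n(A)$.

\begin{Thm}[Suslin \cite{Sus}, van der Kallen \cite{vdK}]\label{SvdK}
Let $A$ be commutative. For $n\ge3$, $E_n(A)$ is normal in $GL_n(A)$. For $n\ge4$, the conjugation action of $GL_n(A)$ on $E_n(A)$ lifts to an action on $\St_n(A)$, and conjugation by an element of $\St_n(A)$ is the action of its matrix. In particular $K_2(n,A)$ is central for $n\ge4$.
\end{Thm}

\section{Connections between the Graham--Houghton complex and the group of units}

The idempotents $\mathcal R$-related to $e$ are the elements of $e+P$, and those $\mathcal L$-related to $e$ are the elements of $e+Q$. For $p\in P$ and $q\in Q$, write $p\perp q$ if there is an idempotent $c\in B$ with $pc=0$ and $cq=q$. In that case $pq=0$, and hence $[1+q,1+p]=1+qp\in B^\times$. The next calculation was made for matrices over a division ring in \cite{BMM2}.

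\begin{Lem}\label{squares}
The $E$-squares with top left entry $e$ that satisfy \eqref{lr} or \eqref{tb} for some $t\in E$ are exactly
\[
\begin{bmatrix}e&e+p\\ e+q&e+p+q+qp\end{bmatrix},\qquad p\perp q.
\]
\end{Lem}

\begin{proof}
Put $g=e$, $g'=e+p$ and $h=e+q$. The equations $te=e$ and $et=e+p$ say that $t=e+p+c$ with $c\in B$. This element is idempotent if and only if $c^2=c$ and $pc=0$. Then $th=h$ is equivalent to $cq=q$, and $ht=e+p+q+qp$. Dually, \eqref{tb} holds precisely for $t=e+q+(f-c)$, with the same conditions on $c$ and the same fourth entry.
\end{proof}

Consider the subgroups $G^+=(1+P)L$ and $G^-=(1+Q)L$ of $R^\times$. In the amalgamated product $F=G^+\ast_LG^-$, write $x(p)$ for $1+p$ and $y(q)$ for $1+q$. Let $\Gamma=\Gamma(R,e)$ be the quotient of $F$ by the relations
\begin{equation}\label{rel}
[y(q),x(p)]=1+qp\qquad(p\perp q).
\end{equation}
There is an evident homomorphism $\pi:\Gamma\to R^\times$, which shows that $G^+$ and $G^-$ embed in $\Gamma$. There is also a retraction $\eps:\Gamma\to G_e$ killing $x(P)$, $y(Q)$ and $B^\times$. Since $G_e$ permutes the relations \eqref{rel}, we have $\Gamma=\Gamma_0\rtimes G_e$, where $\Gamma_0=\ker\eps$ is presented in the same way as $\Gamma$ with $B^\times$ in place of $L$.

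The following theorem is an instance of the usual correspondence between amalgams and coverings \cite{Serre,Tits}.

\begin{Thm}\label{kernel}
For every ring $R$ and idempotent $e$ there is an isomorphism $H_e\cong\ker\pi$ under which $\phi$ is the restriction of $\eps$.
\end{Thm}

\begin{proof}
The group $F$ acts on $GH(E)$ through conjugation in $R$. We have ${}^{1+p}e=e-p$ and ${}^{1+q}e=e+q$, so $G^+$ and $G^-$ are transitive on the edges at the two ends of $e$. Hence $F$ preserves the component $X$ of $e$ and is transitive on its edges. The stabilizers in $R^\times$ of $e$ and of its ends are $L$, $G^+$ and $G^-$. The $1$-skeleton of $X$ is therefore the quotient of the Bass--Serre tree of $F$ by $N=\ker(F\to R^\times)$. As $N$ acts freely on the tree, it is the fundamental group of this graph.

If $p\perp q$, the successive prefixes of the word $y(q)x(p)y(-q)x(-p)$ carry $e$ to
\[
e+q,\quad e-p+q-qp,\quad e-p,\quad e.
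\]
So the relator \eqref{rel} represents the boundary of the square of Lemma \ref{squares} for $(-p,q)$. Every $2$-cell of $X$ is a translate of such a square. Thus $\pi_1(X)$ is $N$ modulo the $F$-conjugates of the relators, which is $\ker\pi$.

Write $\gamma\in N$ as $u_1\cdots u_ml$ with $u_i\in x(P)\cup y(Q)$ and $l\in L$. Its loop passes through the edges $e_i={}^{u_1\cdots u_i}e$. In $R$ we have $eu_ie=e$, and so
\[
e_0e_1\cdots e_m=eu_1eu_2\cdots eu_me\,(u_1\cdots u_m)^{-1}=el=\eps(\gamma).
\]
Now apply Theorem \ref{GH}.
\end{proof}

From now on we identify $H_e$ with $\ker\pi$. The next lemma will be used twice to recognize $\Gamma$.

Let $\Sigma$ be a group with an action of $L$ and an equivariant homomorphism $s\mapsto\bar s$ to $R^\times$, with kernel $K$. Let $\tx:P\to\Sigma$ and $\ty:Q\to\Sigma$ be equivariant homomorphisms lifting $p\mapsto1+p$ and $q\mapsto 1+q$. Let $W$ be an $L$-invariant subgroup with $\overline W\subseteq B^\times$, and put $\Lambda=\{s\in\Sigma:\bar s\in L\}$.

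\begin{Lem}\label{compare}
Suppose that
\begin{enumerate}
\item[(a)] $[\ty(q),\tx(p)]\in W$ whenever $p\perp q$, and $\tx(P)$, $\ty(Q)$, $W$ generate $\Sigma$;
\item[(b)] for $w\in W$, conjugation by $w$ on $\Sigma$ is the action of $\bar w$;
\item[(c)] there is a homomorphism $\sigma:\Sigma\to\Gamma$ with $\sigma\tx=x$, $\sigma\ty=y$ and $\sigma(w)=\bar w$ for $w\in W$.
\end{enumerate}
Then there is an exact sequence
\[
1\to K/(K\cap W)\to H_e\to(L\cap\overline\Sigma)/\overline W\to1,
\]
and $\phi$ is obtained by projecting the last group to $G_e$. If \textup{(b)} holds for all elements of $\Lambda$, then $H_e\cong\Lambda/W$ and $\phi(sW)=e\bar se$.
\end{Lem}

\begin{proof}
By (b), the elements $w^{-1}\bar w$ of $\Sigma\rtimes L$ centralize $\Sigma$. It follows that $w\mapsto w^{-1}\bar w$ is a homomorphism and that its image $\Delta$ is normal. The map $\sigma$ is equivariant on generators, so it induces $(\Sigma\rtimes L)/\Delta\to\Gamma$. By (a), the maps $\tx$, $\ty$ and the identity of $L$ induce an inverse.

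Thus $H_e=\{s^{-1}\bar s:s\in\Lambda\}/\Delta$. Projection to $L/\overline W$ has image $(L\cap\overline\Sigma)/\overline W$ and kernel $K\Delta/\Delta\cong K/(K\cap W)$. Under the last hypothesis, $s\mapsto s^{-1}\bar s\Delta$ is a homomorphism from $\Lambda$ onto $H_e$ with kernel $W$.
\end{proof}

\section{Maximal subgroups in the stable range}

The group $D=P\otimes_BQ$ is a ring, possibly without identity, under the product $(p\otimes q)(p'\otimes q')=p\otimes(qp')q'$. Let $(1+D)^\times$ be the group of units of $\Z\oplus D$ of the form $1+z$ with $z\in D$. Multiplication gives a ring homomorphism $\mu:D\to eRe$.

\begin{Thm}\label{stable}
Suppose that, for some $s\ge1$, the ring $B$ contains pairwise orthogonal idempotents $c_0,\dots,c_s$ such that $c_iB\cong c_0B$ for all $i$, $Bc_0B=B$ and $\sr(c_0Bc_0)\le s$. Then $H_e\cong(1+P\otimes_BQ)^\times$, and $\phi(1+z)=e+\mu(z)$.
\end{Thm}

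We fix such a ring $B$ and allow $P$ and $Q$ to vary. Let $P$ be any right $B$-module and $Q$ any left $B$-module, with a bimodule map $Q\otimes_\Z P\to B$ written $qp$. These data determine the presentation of $\Gamma_0$, which we now call $\Gamma_0(P,Q)$. They also determine a ring
\[
R(P,Q)=\begin{pmatrix}\Z\oplus D&P\\Q&B\end{pmatrix},
\]
in which $pq=p\otimes q$, $(p\otimes q)p'=p(qp')$ and $q'(p\otimes q)=(q'p)q$. Let $\G(P,Q)$ be the group of its units with top left entry in $1+D$.

\begin{Prop}\label{pres}
The natural map $\Gamma_0(P,Q)\to\G(P,Q)$ is an isomorphism.
\end{Prop}

Like the classical proofs of stability for $K_1$ and $K_2$ \cite{Bass,Den,ST}, the proof works with unimodular vectors. Put $c=c_0$, $C=cBc$ and $V=Bc$. Call $v\in V$ \emph{unimodular} if $wv=c$ for some $w\in cB$.

\begin{Lem}\label{unimod}
Let $d$ be the sum of any $s$ of $c_0,\dots,c_s$.
\begin{enumerate}
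\item If $wv+\alpha=c$ with $w\in cB$, $v\in V$ and $\alpha\in C$, then there are $u,g\in dV$ and $w'\in cB$ with $w'(v+u\alpha)=w'g=c$.
\item $B^\times$ is transitive on the unimodular elements of $V$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Identify $dV$ and $cBd$ with the columns and rows of length $s$ over $C$. Put $a=w(f-d)v+\alpha$, so that $wdv+a=c$. The stable rank condition gives $u\in dV$ and $w_1\in cBd$ with $w_1g=c$, where $g=dv+ua$. Take $w'=w_1+w_1uw(f-d)$.

(2) If $wv=wv'=c$, then $f+(v'-v)w$ is a unit of $B$ taking $v$ to $v'$. Apply (1) with $\alpha=0$ and $d=c_1+\dots+c_s$. We can then move $v$ to $g$ using $w'$, and $g$ to $c$ using $w'd+c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pres}]
We first treat the case where $Q$ is a finite direct sum of copies of $V$, by induction on their number. If $Q=0$, both groups are $P\rtimes B^\times$. Now let $Q=Q'\oplus V$, with projection $\lambda:Q\to V$ and inclusion $\iota:V\to Q$.

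Write $e=\mathrm{diag}(1,0)\in R(P,Q)$. The rule $\lambda(p\otimes q)=p\lambda(q)$ extends $\lambda$ to a homomorphism of left $R(P,Q)$-modules $D\oplus Q\to Pc\oplus V$. So $\G(P,Q)$ acts on $Pc\oplus V$ by $g\ast m=gm+\lambda(ge-e)$. Explicitly,
\begin{gather*}
x(p)\ast(\xi,v)=(\xi+pv,v),\qquad b\ast(\xi,v)=(\xi,bv),\\
y(q)\ast(\xi,v)=(\xi,v+q\xi+\lambda(q)).
\end{gather*}
Since $P\otimes_BV\cong Pc$, the ring $R(P,Q')$ is a subring of $R(P,Q)$, and the stabilizer of $0$ is $\G(P,Q')$.

Let $\U$ be the set of $m$ such that $\rho m+\lambda(\rho e)=c$ for some $\rho\in cR(P,Q)$. It contains $0$. It is invariant, because $\rho g^{-1}$ serves for $g\ast m$. Call $(\xi,v)$ \emph{good} if $v$ is unimodular; good points lie in $\U$. A point $(\xi,v)$ of $\U$ satisfies $wv+q_0\xi+\lambda(q_0)=c$ for some $w\in cB$ and $q_0\in cQ$. Applying Lemma \ref{unimod}(1) and putting $q=uq_0$, we obtain, for each $d$ as in that lemma:
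\begin{equation}\label{move}
\text{if $m\in\U$, then $y(q)\ast m$ is good for some $q\in dQ$.}
\end{equation}
If $wv=c$, then $(\xi,v)=x(\xi w)y(\iota v)\ast0$. So $\Gamma_0=\Gamma_0(P,Q)$ is transitive on $\U$, and by induction it maps onto $\G(P,Q)$.

Let $\Gamma'$ be the image of $\Gamma_0(P,Q')$ in $\Gamma_0$. We shall construct a $\Gamma_0$-equivariant map $\psi:\U\to\Gamma_0/\Gamma'$ with $\psi(0)=\Gamma'$. It will follow that the kernel of $\Gamma_0\to\G(P,Q)$ lies in $\Gamma'$, and hence is trivial by induction. Put $o_v=y(\iota v)\Gamma'$. Then $bo_v=o_{bv}$ and $y(q)o_v=o_{v+\lambda(q)}$.

\emph{Step 1.} For a good point, with $wv=c$, set
\[
\psi(\xi,v)=x(p)o_v,\quad\text{where $p\in P$ satisfies $pv=\xi$.}
\]
One such $p$ is $\xi w$. If $p'v=0$, the idempotent $vw$ shows that $p'\perp\iota v$. By \eqref{rel}, $y(-\iota v)x(p')y(\iota v)\in B^\times x(P)\subseteq\Gamma'$, so $x(p')$ fixes $o_v$. Thus $\psi$ is well defined on good points. It clearly commutes there with $x(P)$ and $B^\times$.

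\emph{Step 2.} We claim that
\begin{equation}\label{yeq}
\psi(y(q)\ast m)=y(q)\psi(m)
\end{equation}
if $m=(\xi,v)$ and some $w\in cB$ has $wv=c$ and $wq=0$. Put $p=\xi w$ and $v'=v+q\xi+\lambda(q)$, so that $wv'=c$ and $pv'=\xi$. The idempotent $f-vw$ shows that $p\perp q$. Therefore
\[
y(q)x(p)o_v=x(p)y(q)(1+qp)o_v=x(p)o_{v'},
\]
as required.

\emph{Step 3.} Equation \eqref{yeq} holds whenever $m=(\xi,v)$ and $y(q)\ast m=(\xi,v')$ are both good. Indeed, by Lemma \ref{unimod}(2) we may assume that $v=c$. By Lemma \ref{unimod}(1) there are $g\in(c_1+\dots+c_s)V$ and $w\in cB$ with $wv'=wg=c$. Put $q'=gwq$. Since $cq'=0$, Step 2 applies to $m$ and $q'$. Since $wq'=wq$, the second coordinate $v''$ of $y(q')\ast m$ satisfies $wv''=wv'=c$. So Step 2 also applies to $y(q')\ast m$ and $q-q'$.

\emph{Step 4.} By \eqref{move} and Step 3, formula \eqref{yeq} extends $\psi$ unambiguously to $\U$. The extension commutes with $y(Q)$ and $B^\times$, and $\psi(0)=y(-\iota c)o_c=\Gamma'$.

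It remains to treat $x(p)$. The group $P$ is generated by the elements $p$ with $pd=0$ for some sum $d$ of $s$ of the $c_i$. Given such a $p$ and $m\in\U$, choose $q\in dQ$ with $m'=y(q)\ast m$ good. Then $p\perp q$, so $x(p)y(-q)=y(-q)(1+qp)x(p)$. By Step 1,
\begin{align*}
x(p)\psi(m)&=y(-q)(1+qp)x(p)\psi(m')\\
&=\psi\bigl(y(-q)(1+qp)x(p)\ast m'\bigr)=\psi(x(p)\ast m).
\end{align*}
This completes the induction.

The proposition now follows for arbitrary direct sums of copies of $V$ by taking directed unions. As $BcB=B$, any $Q$ has the form $\widetilde Q/M$ with $\widetilde Q$ such a sum. Pull the pairing back to $\widetilde Q$, so that $MP=0$. The kernel of $R(P,\widetilde Q)\to R(P,Q)$ is spanned by the elements $m$ and $p\otimes m$ with $m\in M$, and has square zero. Hence $\G(P,\widetilde Q)\to\G(P,Q)$ is onto, with kernel generated by the elements $1+m$ and $1+p\otimes m$. These correspond to $y(m)$ and $[x(p),y(m)]$, which die under the surjection $\Gamma_0(P,\widetilde Q)\to\Gamma_0(P,Q)$. The result for $Q$ follows.
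\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
We have $\Gamma=\G(P,Q)\rtimes G_e$. An element $ga$ lies in $\ker\pi$ exactly when $g=\mathrm{diag}(1+z,f)$ and $a^{-1}=e+\mu(z)$. In that case $a$ and $g^{-1}$ act in the same way on $P$, $Q$ and $B$, so $ga$ centralizes $\Gamma_0$. Thus $(ga)(g'a')=g'gaa'$, and $ga\mapsto(1+z)^{-1}$ is the required isomorphism.
\end{proof}

\begin{Cor}\label{GLr}
Under the hypotheses of Theorem \ref{stable}, $\phi$ is an isomorphism if $f$ is full in $R$, and is injective if $R$ is von Neumann regular. In particular, if $A$ is any ring and $n-r>\sr(A)$, then the maximal subgroup of $IG(E(M_n(A)))$ at $\mathrm{diag}(I_r,0)$ is $GL_r(A)$.
\end{Cor}

\begin{proof}
Let $z=\sum p_i\otimes q_i\in\ker\mu$. If some $t\in D$ has $\mu(t)p_i=p_i$ for all $i$, then $z=tz=t\mu(z)=0$. When $f$ is full, $\mu$ is onto and we take $\mu(t)=e$. When $R$ is regular, write $\sum p_iR=gR$ with $g$ idempotent and take $\mu(t)=ge$.
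\end{proof}

\begin{Cor}
If $R$ is a finite ring or a finite dimensional algebra, and $B$ has no division ring as a quotient, then $H_e\cong(1+P\otimes_BQ)^\times$.
\end{Cor}

\begin{proof}
Modulo its radical, $B$ is a product of matrix rings of size at least $2$ over division rings. Lift the sum of their first diagonal matrix units, and the sum of their second ones, to orthogonal idempotents $c_0,c_1$. Theorem \ref{stable} applies with $s=1$.
\end{proof}

\noindent\textbf{Example 1.} Let $eRe$ be a field $\mathbb F$ and let $B=M_2(\mathbb F)$. Let $P$ and $Q$ be the rows and columns of length $2$, but define $PQ=QP=0$. In this $9$-dimensional algebra, $H_e$ is the additive group of $\mathbb F$ and $\phi$ is trivial. So the tensor product cannot be replaced by its image in $R$.

\section{Matrix rings and Steinberg groups}

We now drop the stable rank condition. Let $R=M_n(A)$ and $e=\mathrm{diag}(I_r,0)$, where $r\ge1$ and $k=n-r\ge2$. Put $I=\{1,\dots,r\}$ and $J=\{r+1,\dots,n\}$. Then $L=GL_r(A)\times GL_k(A)$. In $\St_n(A)$ define
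\[
\tx(p)=\prod_{i\in I,\,j\in J}x_{ij}(p_{ij}),\qquad \ty(q)=\prod_{i\in I,\,j\in J}x_{ji}(q_{ji}),
\]
and put $Z(q,p)=[\ty(q),\tx(p)]$. The subgroups $\tx(P)$ and $\ty(Q)$ generate $\St_n(A)$. Let $W$ be generated by the $Z(q,p)$ with $p\perp q$. Let $\St_J$ be generated by the $x_{jj'}(a)$ with $j,j'\in J$. As $x_{jj'}(a)=[x_{j1}(a),x_{1j'}(1)]$, we have $\St_J\subseteq W$.

\begin{Thm}\label{Kthm}
\begin{enumerate}
\item Let $A$ be any ring and $r,k\ge2$. Then there is an exact sequence
\[
1\to K_2(n,A)/(K_2(n,A)\cap W)\to H_e\to(L\cap E_n(A))/\overline W\to1,
\]
where $\overline W\le GL_k(A)$ is generated by the matrices $1+qp$ with $p\perp q$.
\item Let $A$ be commutative, $r\ge1$ and $k\ge3$. Then $H_e\cong\Lambda/\St_J$, where $\Lambda$ is the preimage of $L$ in $\St_n(A)$. There is an exact sequence
\[
K_2(k,A)\to K_2(n,A)\to H_e\to GL_r(A)\times K_1(k,A)\to K_1(n,A),
\]
whose last map is the block sum.
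\end{enumerate}
In both cases $\phi$ is given by projection to $GL_r(A)$.
\end{Thm}

We verify the hypotheses of Lemma \ref{compare} in three lemmas. For an index $j$, let $U_j^+$ be generated by all $x_{uj}(a)$, and $U_j^-$ by all $x_{ju}(a)$. The Steinberg relations give the following facts.
\begin{itemize}
\item[$(\ast)$] Each of $U_j^\pm$ maps injectively to $GL_n(A)$ and is normalized by every $x_{uv}(a)$ with $u,v\ne j$. Together $U_j^+$ and $U_j^-$ generate the whole group.
\end{itemize}
The first assertion of the next lemma is a known kind of elimination of roots; compare \cite{LN,Vor}. We include a proof.

\begin{Lem}\label{elim}
$\St_n(A)$ is presented by the generators $x_{uv}(a)$ with $u,v$ not both in $I$, and the Steinberg relations involving only these generators. Consequently there is a homomorphism $\sigma:\St_n(A)\to\Gamma$ with $\sigma\tx=x$, $\sigma\ty=y$ and $\sigma(w)=\bar w$ for $w\in W$.
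\end{Lem}

\begin{proof}
Work in the group so presented, where $(\ast)$ holds for $j\in J$. Take $i\ne i'$ in $I$ and $j\ne j'$ in $J$, and put
\[
u=x_{ij'}(a),\quad w=x_{ji'}(c),\quad s=x_{ij}(ab),\quad t=x_{j'i'}(bc).
\]
Conjugating $[u,w]=1$ by $x_{j'j}(b)$ shows that $s^{-1}u$ commutes with $tw$, so ${}^u(tw)={}^s(tw)$. Since also $[s,t]=[t,w]=1$, we get $[u,t]=[s,w]$. Taking $b=1$, and then $c=1$, shows that $[x_{ij}(a),x_{ji'}(b)]$ is independent of $j$ and depends only on $ab$. Call it $x_{ii'}(ab)$.

This element normalizes $U_j^\pm$ for every $j\in J$, since it can be computed with another index of $J$. By $(\ast)$ it acts on these groups as its matrix does. This gives all the commutator relations between a new generator and an old one. Additivity of $x_{ii'}$ then follows from \eqref{comm}.

Finally, let $l,m\in I$ be distinct, with $m\ne i$. Conjugation by $x_{ii'}(a)$ fixes $x_{lm}(b)=[x_{lj}(b),x_{jm}(1)]$ if $l\ne i'$. If $l=i'$, it gives
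\[
[x_{i'j}(b)x_{ij}(ab),x_{jm}(1)]=x_{im}(ab)x_{i'm}(b).
\]
So all the Steinberg relations hold, and the first assertion follows.

Send each of the remaining generators to its matrix in $G^+$ or $G^-$. Each of the remaining relations holds in $G^+$, holds in $G^-$, or is a case of \eqref{rel} given by a diagonal matrix unit of $B$. This defines $\sigma$. By \eqref{rel}, $\sigma(w)=\bar w$ on $W$.
\end{proof}

Suppose that $p\perp q$. Write $p=\sum_{i\in I}p_i$ as the sum of its rows and $q=\sum_{i\in I}q_i$ as the sum of its columns. Then $p_i\perp q_{i'}$ for all $i,i'$. For $i\ne i'$, the element $\tx(p_i)$ normalizes $U_{i'}^+$, which contains $\ty(q_{i'})$. Their matrices commute, so they commute. Hence
\begin{equation}\label{rows}
Z(q,p)=\prod_{i\in I}Z(q_i,p_i).
\end{equation}

\begin{Lem}\label{action}
In both cases of Theorem \ref{Kthm}, $L$ acts on $\St_n(A)$ so that $\tx$ and $\ty$ are equivariant, and each $w\in W$ acts by conjugation as $\bar w$ does. In case \textup{(2)} this holds for every element of $\Lambda$.
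\end{Lem}

\begin{proof}
(1) Merge the indices in $I$ into a single index $0$. That is, for a column $a$ and a row $b$ of length $r$, put $x_{0j}(a)=\prod_i x_{ij}(a_i)$ and $x_{j0}(b)=\prod_i x_{ji}(b_i)$. The presentation in Lemma \ref{elim} becomes the set of Steinberg relations on the index set $\{0\}\cup J$. For $g\in GL_r(A)$, these are invariant under $a\mapsto ga$, $b\mapsto bg^{-1}$. So $GL_r(A)$ acts, fixing $\St_J$ pointwise.

Since $r\ge2$, we may interchange $I$ and $J$ to get an action of $GL_k(A)$ fixing the $x_{ii'}(a)$ with $i,i'\in I$. The two actions are the natural ones on $\tx(P)$ and $\ty(Q)$, so they commute. For $i'\ne i$ in $I$, both $Z(q_i,p_i)$ and its matrix preserve $U_{i'}^\pm$. By $(\ast)$ they induce the same automorphism of $\St_n(A)$. Now use \eqref{rows}.

(2) Use the action of Theorem \ref{SvdK}. Only equivariance needs proof. Apply $l\in L$ to $x_{ij}(a)=[x_{ij'}(a),x_{j'j}(1)]$, where $i\in I$ and $j,j'\in J$. Up to central factors, the first entry goes into $\tx(P)$. The second goes into $\St_J$ up to central factors, because $E_k(A)$ is normal in $GL_k(A)$. Since $\St_J$ normalizes $\tx(P)$, the commutator lies in $\tx(P)$, where it is determined by its matrix. The same argument applies to $\ty$.
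\end{proof}

The idea of reducing to vectors with a zero entry, used next, comes from \cite{Sus,vdK}.

\begin{Lem}\label{WSt}
If $A$ is commutative and $k\ge3$, then $W=\St_J$.
\end{Lem}

\begin{proof}
By \eqref{rows} we may fix $i\in I$ and consider only $p$ supported in row $i$ and $q$ supported in column $i$. Regard them as vectors indexed by $J$. Whenever $pq=0$, the element $Z(q,p)$ acts as $1+qp$. It therefore commutes with $\tx(p')$ if $p'q=0$, and with $\ty(q')$ if $pq'=0$. For such $p'$ and $q'$, \eqref{comm} gives
\begin{equation}\label{biadd}
Z(q,p+p')=Z(q,p)Z(q,p'),\qquad Z(q+q',p)=Z(q',p)Z(q,p).
\end{equation}

We claim that $Z(q,p)\in\St_J$ if $pq=0$ and either vector has a zero entry. Suppose first that $p_l=q_l=0$ for some $l\in J$. Then $Z(q,p)$ commutes with $x_{il}(1)x_{li}(-1)x_{il}(1)$. By $(\ast)$, conjugation by this element takes $x_{ij}(A)$ to $x_{lj}(A)$ and $x_{ji}(A)$ to $x_{jl}(A)$, for $j\in J\setminus\{l\}$. So $Z(q,p)\in\St_J$. If only $p_l=0$, use \eqref{biadd} to split off the $l$-th entry of $q$. The extra factor is
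\[
[x_{li}(q_l),\tx(p)]=\prod_{j\in J\setminus\{l\}}x_{lj}(q_lp_j)\in\St_J.
\]
The case $q_l=0$ is symmetric, and the claim follows.

Next, let $M$ be a direct summand of $A^k$ whose rank is not $1$ at any prime. Then $M=\sum_l\{v\in M:v_l=0\}$. Indeed, this equality can be checked over local rings. There $M$ has a basis whose matrix contains an identity block of size $\operatorname{rank}M$, so each basis vector has a zero entry.

Now let $pc=0$ and $cq=q$, with $c\in M_k(A)$ idempotent. Let $M$ be the row module of $1-c$ and $M'$ the column module of $c$. Their ranks are locally constant and add up to $k\ge3$. So there is an idempotent $\delta\in A$ such that neither $\delta M$ nor $(1-\delta)M'$ has rank $1$ at any prime. By \eqref{biadd}, $Z(q,p)$ is a product of
\[
Z(q,\delta p),\qquad Z((1-\delta)q,(1-\delta)p),\qquad Z(\delta q,(1-\delta)p).
\]
In the first, write $\delta p$ as a sum of vectors of $\delta M$ having a zero entry. In the second, do the same for $(1-\delta)q$ in $(1-\delta)M'$. In the third, split $\delta q$ into its coordinates, each of which is killed by $(1-\delta)p$. By \eqref{biadd} and the claim, all three lie in $\St_J$.
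\end{proof}

\begin{proof}[Proof of Theorem \ref{Kthm}]
Lemmas \ref{elim} and \ref{action} allow us to apply Lemma \ref{compare} to $\Sigma=\St_n(A)$. This proves (1). In case (2), Lemma \ref{WSt} shows that $\overline W=E_k(A)$ and that $K_2(n,A)\cap W$ is the image of $K_2(k,A)$.
\end{proof}

\begin{Cor}
Let $A$ be commutative and $k\ge3$. Then $\phi$ is injective if and only if $K_1(k,A)\to K_1(n,A)$ is injective and $K_2(k,A)\to K_2(n,A)$ is surjective.
\end{Cor}

For the integers, which have stable rank $2$, we can treat every rank.

\begin{Cor}
Let $e\in M_n(\Z)$ be an idempotent of rank $r$. Then $H_e\cong GL_r(\Z)$ for $1\le r\le n-2$, and $H_e$ is free for $r=n-1$.
\end{Cor}

\begin{proof}
After conjugation, $e=\mathrm{diag}(I_r,0)$. If $k=1$, all the squares in Lemma \ref{squares} are degenerate, so $H_e$ is free.

Let $k\ge2$. We have $E_m(\Z)=SL_m(\Z)$ for all $m$. Also $K_2(n,\Z)$ is generated by $(x_{jj'}(1)x_{j'j}(-1)x_{jj'}(1))^4$ for any $j\neq j'$ \cite[Theorem 10.1]{Mil}, so it lies in $\St_J$. An element of $\ker\phi$ has the form $\sigma(s)b$ with $\bar s=b^{-1}\in GL_k(\Z)$. The facts just quoted give $s\in\St_J$, and so $\sigma(s)b=1$. Given $a\in GL_r(\Z)$, choose $s$ with $\bar s=\mathrm{diag}(a,\det a,I_{k-1})$. Then $\phi(\sigma(s)^{-1}\bar s)=a$.
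\end{proof}

\section{Banach algebras and homotopy groups}

Throughout this section we assume that $f=f_1+f_2$, where $f_1$ and $f_2$ are orthogonal idempotents that are full in $R$.

\begin{Thm}\label{banach}
Let $R$ be a real or complex Banach algebra. Then $H_e\cong\Lambda/W$, where $\Lambda$ is the group of homotopy classes, with fixed end points, of paths in $R^\times$ from $1$ to a point of $L$, and $W$ consists of the classes of paths in $B^\times$. There is an exact sequence
\[
\pi_1(B^\times)\to\pi_1(R^\times)\to H_e\to G_e\times\pi_0(B^\times)\to\pi_0(R^\times),
\]
and $\ker\phi\cong\pi_1(R^\times,B^\times)$, with paths multiplied pointwise.
\end{Thm}

The main task is to lift a neighbourhood of $1$ in $R^\times$ multiplicatively to $\Gamma$. We deduce this from an algebraic statement about the radical. The symbols in its proof are modelled on those of Dennis and Stein \cite{DS}, and the comparison with $\pi_1$ is suggested by \cite[\S7]{Mil}.

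\begin{Prop}\label{radical}
Let $R$ be any ring with idempotents $e,f_1,f_2$ as above, and let $\fa$ be an ideal contained in its Jacobson radical. There is a subgroup $N(\fa)$ of $\Gamma$, containing $x(e\fa f)$, $y(f\fa e)$ and $1+f\fa f$, that $\pi$ maps isomorphically onto $1+\fa$. It is functorial in $(R,\fa,e,f_1,f_2)$.
\end{Prop}

\begin{proof}
Put $P'=e\fa f$. For $p\in P'$ and $q\in Q$, let $a=e+pq\in G_e$ and $b=f+qp\in B^\times$. In $R$ we have
\begin{equation}\label{gauss}
(1+p)(1+q)=(1+qa^{-1})(a+b^{-1})(1+a^{-1}p).
\end{equation}
The map $\pi$ is injective on $\Omega=y(Q)Lx(P)$. So there is a unique $\sym{p,q}\in H_e$ with $\sym{p,q}x(p)y(q)\in\Omega$. It satisfies
\begin{equation}\label{symconj}
\eps\sym{p,q}=e+pq,\qquad {}^\beta\sym{p,q}=\sym{p\beta^{-1},\beta q}\quad(\beta\in B^\times).
\end{equation}
If $p'\in P'$ and $\sym{p,q}$ commutes with $x(p')$, then \eqref{gauss} and uniqueness give
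\begin{equation}\label{symadd}
\sym{p'+p,q}=\sym{p',qa^{-1}}\sym{p,q}.
\end{equation}

\emph{Step 1.} Let $S\le\Gamma$ be generated by $x(P)$, $y(Q)$, $1+f_1Bf_2$ and $1+f_2Bf_1$. We show that every symbol centralizes $S$. Put
\[
U^+=1+(1-f_2)Rf_2\le G^+,\qquad U^-=1+f_2R(1-f_2)\le G^-.
\]
These two groups generate $S$. Indeed, $[x(p),1+\beta]=x(p\beta)$ for $p\in Pf_2$ and $\beta\in f_2Bf_1$, and such products $p\beta$ span $Pf_1$ by fullness. The same argument applies to $y(f_1Q)$.

By \eqref{rel} and computation in $G^\pm$, both $U^+$ and $U^-$ are normalized by $x(Pf_1)$, by $y(f_1Q)$, and by the elements of $L$ commuting with $f_2$. For $p\in P'f_1$ and $q\in f_1Q$, the symbol $\sym{p,q}$ is a product of such elements. It lies in $\ker\pi$, and $\pi$ is injective on $U^\pm$. So it centralizes $U^\pm$, and hence $S$.

For $p\in P'f_1$ and arbitrary $q$, relation \eqref{rel} gives
\[
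x(p)y(q)=g\,x(p)y(f_1q),\qquad g=(1-f_2qp)y(f_2q)\in S\cap G^-.
\]
As $g\Omega=\Omega$, it follows that
\begin{equation}\label{cut}
\sym{p,q}=\sym{p,f_1q}\qquad(p\in P'f_1).
\end{equation}
The same holds with $f_1$ and $f_2$ interchanged. Applying \eqref{symadd} to $p=pf_2+pf_1$, we see that every symbol centralizes $S$. In particular \eqref{symadd} always holds.

\emph{Step 2.} We show that $\sym{p,q}$ depends only on $pq$. Define a map $\theta(p,q):H_e\to H_e$ by
\[
\theta(p,q)(h)=\sym{p,q\,\eps(h)^{-1}}\,h.
\]
It adds $pq$ to $\eps(h)$. By \eqref{symadd}, $\theta(p'+p,q)=\theta(p',q)\theta(p,q)$. As $\theta(0,q)$ is the identity, these maps are permutations.

The identity
\begin{equation}\label{bal}
\theta(p\beta,q)=\theta(p,\beta q)\qquad(p\in P',\ q\in Q)
\end{equation}
holds for $\beta=f_1,f_2$, by \eqref{cut} and additivity in $p$. It holds for $\beta\in f+f_iBf_j$ with $i\ne j$, by \eqref{symconj} and Step 1. It is preserved under products, so it holds for all $\beta\in f_iBf_j$ with $i\neq j$, and for their products.

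Let $p\in P'f_1$, $q\in f_1Q$, $q'\in f_2Q$ and $\beta\in f_1Bf_2$. Since $q+\beta q'=f_1(f+\beta)(q+q')$, we get
\[
\theta(p,q+\beta q')=\theta(p+p\beta,q+q')=\theta(p,q)\theta(p,\beta q').
\]
The elements $\beta q'$ span $f_1Q$, so $\theta$ is biadditive on $P'f_1\times f_1Q$. Expanding $\theta(p+p',q+q')$ in two ways shows that its values there commute.

The ring $C=f_1Bf_1$ is spanned by products from $f_1Bf_2\cdot f_2Bf_1$. By \eqref{bal}, $\theta$ therefore induces an action $\Theta$ on the set $H_e$ of the additive group
\[
P'f_1\otimes_Cf_1Q\cong e\fa e.
\]
Here multiplication is an isomorphism because $f_1$ is full. Since $P'f_2$ is spanned by $P'f_1\cdot f_1Bf_2$, equation \eqref{bal} gives $\theta(p,q)=\Theta(pq)$ for all $p\in P'$ and $q\in Q$. For $z\in e\fa e$ put $\eta(e+z)=\Theta(z)(1)$. Then $\eta(e+pq)=\sym{p,q}$, and $\eps\eta$ is the identity.

\emph{Step 3.} For $\alpha\in e+e\fa e$ we have
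\[
\eta((e+pq)\alpha)=\theta(p,q\alpha)(\eta(\alpha))=\eta(e+pq)\eta(\alpha).
\]
Every element of $e+e\fa e$ is a product of elements $e+pq$, because $\alpha+pq=(e+pq\alpha^{-1})\alpha$. Hence $\eta$ is a homomorphism. Its image centralizes $x(P)$ and $y(Q)$ by Step 1, and centralizes $B^\times$ by Step 2 and \eqref{symconj}. So it centralizes $\Gamma_0$.

It follows that $\tau(\alpha)=\eta(\alpha)^{-1}\alpha$ defines a homomorphism $e+e\fa e\to\Gamma_0$, and that $\tau(\alpha)$ acts on $\Gamma_0$ as $\alpha$ does. Set
\[
N(\fa)=y(f\fa e)\,\tau(e+e\fa e)\,(1+f\fa f)\,x(e\fa f).
\]
The definition of the symbols gives $x(p)y(q)=y(qa^{-1})\tau(a)b^{-1}x(a^{-1}p)$, so this set is closed under multiplication. Each element of $1+\fa$ has a unique factorization of the corresponding shape. Thus $\pi$ maps $N(\fa)$ bijectively onto $1+\fa$, and $N(\fa)$ is a group. It is functorial because the symbols are.
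\end{proof}

\begin{Lem}\label{local}
Let $R$ be a Banach algebra. There is a map $s$ from a neighbourhood of $1$ in $R^\times$ to $\Gamma$ such that
\[
s(gg')=s(g)s(g'),\quad s(1+p)=x(p),\quad s(1+q)=y(q),\quad s(b)=b
\]
whenever $g,g'\in R^\times$ and $b\in B^\times$ are close to $1$, and $p\in P$ and $q\in Q$ are small.
\end{Lem}

\begin{proof}
For a pointed space $X$, let $\mathcal O_X$ be the ring of germs of continuous maps $X\to R$ at the base point. The germs vanishing there form an ideal $\fa_X$ in its radical. Each defining relation of $\Gamma(\mathcal O_X,e)$ holds pointwise near the base point. So evaluation is a homomorphism from $\Gamma(\mathcal O_X,e)$ to the group of germs of arbitrary maps $X\to\Gamma$.

For $g\in1+\fa_X$, let $s_g$ be the evaluation of its lift in $N(\fa_X)$. Proposition \ref{radical} gives $s_{gg'}=s_gs_{g'}$, and $s_{g\circ h}=s_g\circ h$ for every germ $h$ of a pointed continuous map. Let $s$ represent $s_{\mathrm{id}}$ for $X=R^\times$. Then $s_g=s\circ g$ for all $X$ and $g$. The four assertions follow on taking $X=R^\times\times R^\times$, $P$, $Q$ and $B^\times$.
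\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
Let $\Sigma$ be the universal covering group of the identity component of $R^\times$, regarded as a group of classes of paths from $1$. Let $L$ act by conjugating paths. Let $\tx(p)$ and $\ty(q)$ be the classes of $1+tp$ and $1+tq$, $0\le t\le1$. We apply Lemma \ref{compare}.

Conjugation by a path is homotopic to conjugation by its end point, so (b) holds for all of $\Lambda$.

A local homomorphism from a connected, locally connected, simply connected topological group to an abstract group extends to a homomorphism \cite[Chapter II, \S VII]{Chev}. So Lemma \ref{local} yields $\sigma:\Sigma\to\Gamma$. It satisfies (c), because $\tx(P)$, $\ty(Q)$ and $W$ are generated by short paths in $1+P$, $1+Q$ and $B^\times$.

For $p\perp q$, the commutator $[\ty(q),\tx(p)]$ is the class of $1+t^2qp$, and lies in $W$. To finish (a), we must show that every short path lies in the subgroup $\Sigma'$ generated by $\tx(P)$, $\ty(Q)$ and $W$. By block triangular factorization it is enough to treat a short path $1+z$ with $z=z(t)\in eRe$.

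Write $e=\sum_{i=1}^m p_iq_i$ with $p_i\in P$ and $q_i\in Q$, and put $z_i=z(p_1q_1+\dots+p_iq_i)$. Then
\[
1+z_i=(1+z_{i-1})\bigl(1+(1+z_{i-1})^{-1}zp_iq_i\bigr).
\]
So it is enough to treat $1+pq$, where $q$ is fixed and $p=p(t)$ is a short path from $0$ in $P$. By \eqref{gauss},
\[
1+pq=(1+q-qa^{-1})\cdot{}^{1-q}(1+p)\cdot(1-a^{-1}p)\cdot(e+b).
\]
Each of the four factors is a path from $1$ whose class lies in $\Sigma'$.

Lemma \ref{compare} now applies. Here $K=\pi_1(R^\times)$, the group $K\cap W$ is the image of $\pi_1(B^\times)$, and $\overline W$ is the identity component of $B^\times$. Finally, $\ker\phi$ consists of the classes of paths from $1$ to $B^\times$, modulo $W$, and this is $\pi_1(R^\times,B^\times)$.
\end{proof}

\noindent\textbf{Example 2.} Let $R$ be the algebra of bounded operators on a separable infinite dimensional Hilbert space $\mathcal H$. If $e$ has infinite corank, then $R^\times$ and $B^\times$ are contractible \cite{Kui}, so $H_e\cong GL(e\mathcal H)$. The other idempotents are covered by the earlier sections. If $e$ has finite corank at least $2$, Theorem \ref{stable} shows that $H_e$ is the group of invertible finite rank perturbations of the identity of $e\mathcal H$. In corank $1$, $H_e$ is free by Lemma \ref{squares}.

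\subsection{Homotopy groups of spheres}

\begin{Thm}\label{spheres}
Let $d\ge1$ and $k\ge2$, and let $A$ be the ring of continuous real functions on $S^d$. For $e=\mathrm{diag}(1,0,\dots,0)\in M_{k+1}(A)$ there is an exact sequence
\[
1\to\pi_{d+1}(S^k)\to H_e\xrightarrow{\ \phi\ }A^\times\to1.
\]
\end{Thm}

\begin{proof}
Theorem \ref{banach} applies. The map $\phi$ is onto, since $\mathrm{diag}(a,a^{-1},I_{k-1})$ is a product of elementary matrices. The space $Y=GL_{k+1}(\mathbb R)/GL_k(\mathbb R)$ is homotopy equivalent to $S^k$. The map
\[
R^\times=\mathrm{Map}(S^d,GL_{k+1}(\mathbb R))\to\mathrm{Map}(S^d,Y)
\]
is a fibration with fibre $B^\times$ over the constant map. So $\ker\phi$ is in bijection with $\pi_1(\mathrm{Map}(S^d,S^k))$.

The pointwise product $gg'$ of two paths is homotopic to $g'$ followed by $g(t)g'(1)$. Hence the bijection reverses products, and the two groups are isomorphic. Finally, evaluation $\mathrm{Map}(S^d,S^k)\to S^k$ has a section and has fibre $\Omega^dS^k$. Since $S^k$ is simply connected, the fundamental group in question is $\pi_{d+1}(S^k)$.
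\end{proof}

This ring $A$ has stable rank $d+1$ \cite{Vas}. Taking $k=d+1$ gives $\ker\phi\cong\Z$ with $n-r=\sr(A)$. So the inequality in Corollary \ref{GLr} cannot be weakened for any finite stable rank at least $2$. For stable rank $1$ this is already shown by $M_2(\mathbb R)$, where the group in rank one is free and so is not $\mathbb R^\times$.

\section{Summary and future directions}

Singular squares in a ring are commutator relations in its group of units. This observation has led to three descriptions of $H_e$: as a group of units in the stable range, as a subquotient of a Steinberg group for matrix rings, and as a subquotient of a universal covering group for Banach algebras.

Some cases are covered only by the general presentation in Theorem \ref{kernel}. Outside the stable range and the Banach setting, they include matrices of rank one over noncommutative rings, the case $(n,r)=(3,1)$, and idempotents whose image or kernel is not free. It would be of particular interest to know whether $\phi$ is injective for every von Neumann regular ring in which $1-e$ is a sum of two orthogonal full idempotents, with no assumption on stable rank.

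\end{document}
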